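\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\intr}{\operatorname{int}}

\title{Stably universal corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two smooth structures on a simply connected closed $4$-manifold differ by twisting a cork, which is allowed to depend on the pair. Akbulut and Yasui asked whether one fixed cork, embedded in different ways, can induce every smooth structure. We give a positive answer after stabilization by an elliptic surface. For every simply connected closed $X$ and all large $n$, the manifold $X\#E(n)\#\CPb$ comes from a connected sum of projective planes by a single twist of the Akbulut cork. A uniform $n$ exists exactly when the number of stabilizations in Wall's theorem is bounded. We also construct one cork which, with no stabilization, turns standard connected sums into all simply connected minimal elliptic surfaces with $p_g\geq 2$, all non-spin complete intersection surfaces, and all non-spin hypersurfaces of large degree in any simply connected projective threefold.
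\end{abstract}

\maketitle

\section{Introduction}

In \cite{A1} Akbulut found a contractible submanifold $W_1$ of $K3\#\CPb$ whose regluing by a boundary involution $f_1$ changes the smooth structure. Bi\v zaca and Gompf \cite{BG} extended this to $E(n)\#\CPb$, where $E(n)$ is the simply connected elliptic surface of Euler characteristic $12n$ without multiple fibers. A contractible $4$-manifold with such an involution is called a cork, and the regluing is called a twist. The general theorem is due to Curtis--Freedman--Hsiang--Stong and Matveyev.

\begin{theorem}[\cite{CFHS}, \cite{Mt}]\label{th:cork}
If two simply connected closed smooth $4$-manifolds are homeomorphic, then one is obtained from the other by twisting some cork.
\end{theorem}

Akbulut and Yasui \cite{AY} asked whether a fixed cork can induce every smooth structure on a $4$-manifold. As evidence, they obtained all the knot surgeries $E(n)_K\#\CPb$ from one manifold by twisting different embeddings of $W_1$. Since then, Melvin and Schwartz \cite{MS} have realized any finite list of smooth structures by a cork depending on the list, and Gompf \cite{G4} has realized certain infinite lists by the powers of one boundary map. Tange \cite{T} and Yasui \cite{Y} showed that a fixed embedding cannot suffice in general. Ladu \cite{L} proved that $W_1$ does not relate all simply connected closed exotic pairs, and that no cork relates all simply connected exotic pairs with boundary. He conjectured that no cork does so in the closed case either.

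The results of this paper go in the positive direction. Call a $4$-manifold \emph{standard} if it is a connected sum of copies of $\CP$ and $\CPb$, or a connected sum of copies of $K3$ and $S^2\times S^2$. For a simply connected closed $X$, let $s(X)$ be the least $k\geq 1$ such that $X\#k(\CP\#\CPb)$ is standard. This number is finite by Wall's theorem \cite{W2}, and it is not known whether it is bounded. Our first theorem says that every smooth structure is induced by the Akbulut cork, once an elliptic surface has been added.

\begin{theorem}\label{th:stable}
Let $X$ be any simply connected closed smooth $4$-manifold, and let $n\geq 3$ satisfy $2n-1\geq s(X)$. Each of the following is obtained from a standard manifold by one twist of an embedded copy of $(W_1,f_1)$:\smallskip\\
$(1)$ the connected sum $X\#E(n)\#\CPb$;\smallskip\\
$(2)$ the manifold $(X\#_TE(n))\#\CPb$, where $T\subset X$ is any torus of square zero and $X\#_TE(n)$ is any fiber sum along $T$ and a regular fiber.
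\end{theorem}

Unlike a connected sum with $S^2\times S^2$, these operations do not in general destroy the gauge theoretic invariants of $X$ (Section~\ref{sec:remarks}). The next theorem identifies the only obstruction to choosing $n$ independently of $X$. It also shows that, in this stable sense, no cork can do more than $W_1$.

\begin{theorem}\label{th:wall}
For any collection $\mathcal X$ of simply connected closed smooth $4$-manifolds, the following are equivalent:\smallskip\\
$(1)$ The numbers $s(X)$ $(X\in\mathcal X)$ are bounded;\smallskip\\
$(2)$ There is an $n$ such that every $X\#E(n)\#\CPb$ $(X\in\mathcal X)$ is obtained from a standard manifold by one twist of $(W_1,f_1)$;\smallskip\\
$(3)$ There are a simply connected closed $K$ and a cork such that every $X\#K$ $(X\in\mathcal X)$ is obtained from a standard manifold by one twist of this cork.
\end{theorem}

For the classical algebraic surfaces no elliptic surface has to be added. Write $X^+=X$ if $X$ is not spin, and $X^+=X\#\CPb$ if $X$ is spin. Let $H(g,m)$ be the double cover of $\mathbf{CP}^1\times\mathbf{CP}^1$ branched along a smooth curve of bidegree $(2g+2,2m)$, with its fibration by curves of genus $g$.

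\begin{theorem}\label{th:surfaces}
There is a single cork $(C,\tau)$ such that each of the following is obtained from a standard manifold by one twist of an embedded copy of $(C,\tau)$:\smallskip\\
$(1)$ every simply connected minimal elliptic surface with $p_g\geq 2$, and every knot surgery $E(n)_K$ with $n\geq 3$;\smallskip\\
$(2)$ $X^+$, for every smooth complete intersection surface $X$;\smallskip\\
$(3)$ $X^+$, where $X$ is a smooth hypersurface section of sufficiently large degree of any simply connected smooth projective threefold;\smallskip\\
$(4)$ $X^+$, where $X$ is a fiber sum of $H(g,m)$ with any simply connected closed non-spin $Z$ along a surface of genus $g\geq 1$ and square zero, and $m\geq\max(9,s(Z))$.
\end{theorem}

In $(3)$ the bound on the degree depends on the threefold, but the cork does not. For example, the smooth surfaces of degrees $5,7,9,\dots$ in $\mathbf{CP}^3$ all arise from connected sums of projective planes by twisting the same cork once. By Donaldson's theorem \cite{D}, every simply connected closed symplectic $4$-manifold has a blow-up to which $(4)$ applies.

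The starting point is an idea of \cite{AY}: a twist can create an $S^2\times S^2$ summand, which then absorbs a knot surgery. We combine it with Mandelbaum's lemma on fiber sums \cite{Ma} and the degenerations of Mandelbaum and Moishezon \cite{MM}, tools also used to dissolve $4$-manifolds in \cite{G2}, \cite{HKW} and \cite{By}. The new point is that a fixed cork can create the summand away from the neck of a fiber sum. That summand then breaks the neck and releases arbitrarily many further summands. So the size of a cork does not limit the amount of stabilization that its twist performs.

We do not settle the question of \cite{AY} for all smooth structures without stabilization, and Ladu's conjecture remains open.

\section{Corks}

All manifolds are smooth and oriented, and diffeomorphisms preserve orientation. We write $S=S^2\times S^2$, and $kV$ for the connected sum of $k$ copies of $V$.

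\begin{definition}
A \emph{cork} $(C,\tau)$ is a compact contractible $4$-manifold $C$ with an involution $\tau$ of $\partial C$. If $C\subset\intr V$, the \emph{twist} $V^\tau$ is $(V-\intr C)\cup_\tau C$. We call the cork \emph{simple} if both $C\cup_{\mathrm{id}}-C$ and $C\cup_\tau-C$ are diffeomorphic to $S^4$.
\end{definition}

By Freedman's theorem \cite{F}, $V^\tau$ is homeomorphic to $V$. The manifold $V^\tau$ contains a copy of $C$ whose twist is $V$. Thus, to obtain $V$ from a standard manifold, it is enough to find $C\subset V$ with $V^\tau$ standard.

\begin{remark}
As in \cite{MS}, we do not require corks to be Stein. The cork $W_1$ is Stein, but we do not claim this for the cork of Theorem~\ref{th:surfaces}. Both corks change smooth structures, so their involutions do not extend smoothly.
\end{remark}

We use the following facts of Wall \cite{W1} throughout. Surgery on a circle in a simply connected closed $4$-manifold $V$ gives either $V\#S$ or $V\#\CP\#\CPb$. If $V$ is not spin, these two manifolds are diffeomorphic.

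\begin{lemma}\label{lem:undo}
For each cork $(C,\tau)$ there is a $k$ such that $V\#kS\cong V^\tau\#kS$ for every simply connected closed non-spin $V$ containing $C$. For $(W_1,f_1)$ one can take $k=1$.
\end{lemma}

\begin{proof}
The homotopy sphere $C\cup_\tau-C$ bounds a contractible $5$-manifold \cite{W2}. View it as an $h$-cobordism from $C$ to $C$ that restricts to the mapping cylinder of $\tau$ on the side. It has a handle decomposition with only $2$- and $3$-handles, say $k$ of each. Its middle level shows that $V$ and $V^\tau$ agree after surgery on $k$ circles in each.

The manifold $W_1$ is given by a symmetric link with one dotted and one $0$-framed component, and twisting exchanges the dot and the $0$. Replacing the dot by a $0$ is a surgery on one circle, and it gives the same manifold before and after the twist.
\end{proof}

We need the relative form of Theorem~\ref{th:cork}.

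\begin{theorem}[Melvin--Schwartz {\cite[Relative Involutory Cork Theorem]{MS}}]\label{th:MS}
Let $V_0$ and $V_1$ be compact simply connected $4$-manifolds with isomorphic intersection forms, and let $f\colon\partial V_0\to\partial V_1$ be a diffeomorphism of homology spheres. Then there is a simple cork $(C,\tau)$ in $\intr V_0$ such that $f$ extends to a diffeomorphism $V_0^\tau\to V_1$.
\end{theorem}

The cork built in \cite{MS} is a boundary sum of two pieces whose boundaries are exchanged by a half-turn, so we may assume that $\tau$ has fixed points. The closed case follows by removing balls. The next lemma uses trivial embeddings of corks, as in \cite{Mt} and \cite{MS}.

\begin{lemma}\label{lem:combine}
Let $(C_1,\tau_1),\dots,(C_l,\tau_l)$ be simple corks whose involutions have fixed points. There is a cork $(C,\tau)$ such that, for every $i$ and every embedding $C_i\subset V$, some embedding $C\subset V$ has $V^\tau\cong V^{\tau_i}$.
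\end{lemma}

\begin{proof}
Let $(C,\tau)$ be the equivariant boundary sum of the $(C_j,\tau_j)$, formed at fixed points. Since $C_j$ is simple, it embeds in $S^4$ with twist $S^4$. Hence it embeds in any $4$-ball of $V$ so that twisting it has no effect. Place the $C_j$ $(j\neq i)$ in this way in disjoint balls away from $C_i$, and join all the corks by thickened arcs. This embeds $C$. The involution extends over the thickened arcs by half-turns, so twisting $C$ amounts to twisting all the $C_j$. The result is $V^{\tau_i}$.
\end{proof}

\section{Proof of Theorems~\ref{th:stable} and~\ref{th:wall}}

We first recall two results on dissolving $4$-manifolds.

\begin{theorem}[Moishezon \cite{Mo}; see also {\cite[Corollary 8]{G2}}]\label{th:elliptic}
Let $V$ be a simply connected minimal elliptic surface. Then $V\#\CP$ is standard. If $V$ is spin, then $V\#S$ is also standard.
\end{theorem}

The second is Mandelbaum's lemma. We include its proof, following \cite{By}, because the cobordism is used again in Section~\ref{sec:construction}.

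\begin{lemma}[Mandelbaum \cite{Ma}]\label{lem:M}
Let $X$ be a fiber sum of closed $4$-manifolds $X_1$ and $X_2$ along connected surfaces of genus $g$ and square zero. Assume that $X$ and $X_1\#X_2$ are simply connected and not spin. Then
\[
X\#S\;\cong\;X_1\#X_2\#2gS .
\]
\end{lemma}

\begin{proof}
Identify tubular neighborhoods of the two surfaces with $\Sigma\times D^2$, compatibly with the gluing map. Attach $\Sigma\times D^2\times[-1,1]$ to the top of $(X_1\sqcup X_2)\times[0,1]$ along these neighborhoods. This gives a cobordism from $X_1\sqcup X_2$ to $X$. A $j$-handle $h$ of $\Sigma$ contributes the $(j+1)$-handle $h\times D^2\times[-1,1]$. So the cobordism has one $1$-handle, $2g$ $2$-handles and one $3$-handle. The level just above the $1$-handle is $X_1\#X_2$. The level just below the $3$-handle is obtained from $X_1\#X_2$ by surgery on $2g$ circles, and from $X$ by surgery on one circle. The claim follows from Wall's facts above.
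\end{proof}

Our input on $W_1$ is the following.

\begin{theorem}[Akbulut--Yasui {\cite[Proposition 3.5 and Corollary 3.7]{AY}}]\label{th:AY}
For $n\geq 2$ there is a copy of $W_1$ in $E(n)\#\CPb$, disjoint from the neighborhood of a cusp fiber, whose twist has the form $Y_0\#\CP\#2\CPb$ with the cusp neighborhood contained in $Y_0$.
\end{theorem}

\begin{proposition}\label{prop:release}
Let $Z$ be a simply connected closed $4$-manifold, $T\subset Z$ a torus of square zero, and $n\geq 2$. Then $(Z\#_TE(n))\#\CPb$ contains a copy of $W_1$ whose twist is
\[
Z\#2n\CP\#(10n+1)\CPb .
\]
\end{proposition}

\begin{proof}
The complement of a regular fiber of $E(n)$ is simply connected, so $Z\#_TE(n)$ is simply connected. Form the fiber sum along a regular fiber inside the cusp neighborhood of Theorem~\ref{th:AY}, and put $Y=Y_0\#\CPb$. Since $\CP\#2\CPb\cong\CPb\#S$, the twist of $E(n)\#\CPb$ is $Y\#S$, and the twist of $(Z\#_TE(n))\#\CPb$ is $(Z\#_TY)\#S$.

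Twisting preserves homeomorphism types, so $Y$ and $Z\#_TY$ are simply connected. Both have a $\CPb$ summand, so neither is spin. Lemma~\ref{lem:M} gives
\[
(Z\#_TY)\#S\cong Z\#Y\#2S .
\]
By Lemma~\ref{lem:undo} and Theorem~\ref{th:elliptic},
\[
Y\#2S\cong E(n)\#\CPb\#S\cong E(n)\#\CP\#2\CPb\cong 2n\CP\#(10n+1)\CPb .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:En}
For $n\geq 3$, the manifold $E(n)\#\CPb$ contains a copy of $W_1$ whose twist is $(2n-1)\CP\#10n\CPb$.
\end{corollary}

\begin{proof}
Write $E(n)=E(1)\#_TE(n-1)$, and apply Proposition~\ref{prop:release} to $Z=E(1)=\CP\#9\CPb$.
\end{proof}

\begin{remark}
This is the diffeomorphism type expected in \cite[Remark 3.9]{AY}. We do not claim that our embedding is isotopic to the one considered there.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{th:stable}$]
By Corollary~\ref{cor:En}, a twist of $W_1$ turns the manifold in $(1)$ into $X\#(2n-1)\CP\#10n\CPb$. By Proposition~\ref{prop:release}, a twist of $W_1$ turns the manifold in $(2)$ into $X\#2n\CP\#(10n+1)\CPb$. Both results are standard, because $2n-1\geq s(X)$.
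\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:wall}$]
Theorem~\ref{th:stable} shows that $(1)$ implies $(2)$, and $(2)$ is a special case of $(3)$. Assume $(3)$, and let $k$ be the number given by Lemma~\ref{lem:undo} for the cork in question. By Theorem~\ref{th:elliptic}, the sum of any standard manifold with $\CP\#\CPb$ is a sum of copies of $\CP$ and $\CPb$. Hence, for each $X\in\mathcal X$, so is $X\#K\#(k+1)(\CP\#\CPb)$. Choose $l\geq k+1$ with $l\geq s(K)$, and write $K\#l(\CP\#\CPb)\cong a\CP\#b\CPb$. Then $X\#a\CP\#b\CPb$ is standard, so $s(X)\leq\max(a,b)$ for all $X\in\mathcal X$.
\end{proof}

\section{Degenerations}

This section collects the algebraic geometry needed for Theorem~\ref{th:surfaces}. Smooth complete intersection surfaces, and smooth hypersurface sections of a simply connected projective threefold, are simply connected by the Lefschetz hyperplane theorem. Their diffeomorphism types depend only on the degrees and, in the second case, on the embedded threefold.

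\begin{theorem}[Mandelbaum--Moishezon \cite{MM}]\label{th:MM}
The manifold $V\#\CP$ is standard, and hence $s(V)=1$, in the following cases:\smallskip\\
$(1)$ $V$ is a smooth complete intersection surface;\smallskip\\
$(2)$ $V$ is a smooth hypersurface section, of sufficiently large degree, of a given simply connected smooth projective threefold.
\end{theorem}

The next lemma is the standard degeneration used in \cite{MM}.

\begin{lemma}\label{lem:degen}
Let $V'$ and $V''$ be smooth very ample divisors in a smooth projective threefold $W$, meeting transversely in the curve $\Sigma$. Let $a>0$ and $b>0$ be the self-intersections of $\Sigma$ in $V'$ and $V''$. Then a smooth member $V$ of $|V'+V''|$ is diffeomorphic to a fiber sum of $V'\#a\CPb$ and $V''\#b\CPb$. Here the blow-ups are made at points of $\Sigma$, and the sum is taken along the proper transforms of $\Sigma$.
\end{lemma}

\begin{proof}
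The curve $\Sigma$ is connected by ampleness. We may assume that $V$ meets it transversely, in $(V'+V'')\cdot\Sigma=a+b$ points. Let $f',f'',f$ be sections defining $V',V'',V$, and consider the family $f'f''=tf$ over a small disk. Its total space is smooth except at the points of $V\cap\Sigma$ in the fiber $t=0$, where it has the local equation $xy=tz$.

Each such point has two small resolutions. One blows up the point in $V'$ and leaves $V''$ unchanged, and the other does the opposite. Use the first at $a$ points and the second at the remaining $b$ points. The total space is now smooth. Its central fiber consists of $V'\#a\CPb$ and $V''\#b\CPb$, crossing transversely along a curve of square zero in each, and near this curve the family has the local form $xv=t$. The nearby fiber is therefore the stated fiber sum, and it is a smooth member of $|V'+V''|$.
\end{proof}

Let $M$ denote the compact Milnor fiber of the singularity $x^2+y^3+z^{17}=0$. We will find copies of $M$ by the following observation. If polynomial equations cut out a compact piece transversely, then all sufficiently close equations cut out a diffeomorphic piece nearby.

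\begin{lemma}\label{lem:milnor}
$(1)$ Let $V''$ be a smooth hyperplane section of a smooth projective threefold $W$, and let $e\geq 17$. There is a smooth hypersurface section $V'$ of degree $e$, transverse to $V''$, such that $V'-V''$ contains $M$.\smallskip\\
$(2)$ Let $r\geq 18$, $d_1,\dots,d_{r-1}\geq 2$ and $e\geq 1$. There are a smooth complete intersection threefold $W\subset\mathbf{CP}^{r+2}$ of multidegree $(d_1,\dots,d_{r-1})$, a smooth hyperplane section $V''$, and a smooth hypersurface section $V'$ of degree $e$, transverse to $V''$, such that $V'-V''$ contains $M$.\smallskip\\
$(3)$ If $g\geq 1$ and $m\geq 9$, then $H(g,m)$ contains $M$ in the complement of a regular fiber.
\end{lemma}

\begin{proof}
(1) Work in the affine space complementary to the hyperplane defining $V''$. Choose a point of $W$ there, and affine linear functions $x,y,z$ which are local coordinates on $W$ centered at that point. For small $\varepsilon\neq0$, the equation $x^2+y^3+z^{17}=\varepsilon$ cuts a copy of $M$ transversely out of a small ball. Perturb it slightly to a general equation of degree $e$. The copy of $M$ persists, and Bertini's theorem gives smoothness and transversality.

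(2) Use affine coordinates $x,y,u,z_1,\dots,z_{16},w_1,\dots,w_{r-17}$ on $\mathbf C^{r+2}$, and consider the $r$ equations
\[
u=y^2,\qquad z_j=z_1z_{j-1}\ \ (2\leq j\leq 16),\qquad x^2+yu+z_1z_{16}=\varepsilon,\qquad w_j=0\ \ (1\leq j\leq r-17).
\]
They cut out transversely a graph over the surface $x^2+y^3+z_1^{17}=\varepsilon$, which contains $M$. The first $17$ equations are quadratic and the others are linear. So we can perturb them slightly to general equations of degrees $d_1,\dots,d_{r-1},e$. The first $r-1$ of these define $W$, the last defines $V'$, and the hyperplane at infinity defines $V''$.

(3) Let $z$ be an affine coordinate on the base, and $y$ an affine coordinate on the other factor of $\mathbf{CP}^1\times\mathbf{CP}^1$. Since $2g+2\geq 3$ and $2m\geq 17$, we can perturb $y^3+z^{17}-\varepsilon$ slightly to a general polynomial $p$ of bidegree $(2g+2,2m)$. The double cover $x^2+p(y,z)=0$ contains $M$ over a bounded region of the $z$-plane.
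\end{proof}

\section{Construction}\label{sec:construction}

In this section we construct a cork inside $M$ whose twist splits off a copy of $S$. Let $N\subset E(3)$ be the nucleus, that is, a regular neighborhood of a cusp fiber and a section. Its boundary is a homology sphere, its intersection form has rank $2$ and signature $0$, and $E(3)-\intr N\cong M$ (see \cite[Section 7.3]{GS}). The Milnor fiber $M$ is simply connected, and its intersection form is even, of rank $32$ and signature $-24$.

\begin{proposition}\label{prop:Q}
There is an embedding $N\subset E(1)\#K3$, taking the cusp neighborhood of $N$ to a cusp neighborhood of $E(1)$ and preserving its fibration, whose complement $Q$ has the following properties:\smallskip\\
$(1)$ Surgery on two circles in $Q$ and surgery on one circle in $M$ give manifolds which are diffeomorphic relative to the common boundary;\smallskip\\
$(2)$ $Q$ is simply connected, and $Q\#S$ has the same intersection form as $M$.
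\end{proposition}

\begin{proof}
Give $E(1)$ an elliptic fibration with a cusp fiber and ten nodal fibers, and give $K3$ one with nodal fibers. Choose sections $\sigma_1$ and $\sigma_2$. Form $E(3)$ as their fiber sum along regular fibers away from the cusp neighborhood. Identify the neighborhoods of these fibers with $T^2\times D^2$ so that both sections appear as $\{p\}\times D^2$. The two sections then join to a section of $E(3)$.

Consider the cobordism in the proof of Lemma~\ref{lem:M}, with $p$ in the interior of the $0$-handle of $T^2$. The level above the $1$-handle is $E(1)\#K3$. In this level the sections are already joined, by the tube $\{p\}\times\partial D^2\times[-1,1]$, to a sphere $\sigma=\sigma_1\#\sigma_2$. The remaining three handles are attached away from $\sigma$ and from the cusp neighborhood. Hence a regular neighborhood of $\sigma$ and the cusp fiber persists to the top level, where it is the nucleus $N$. This gives the embedding. Removing the trace of $N$ leaves a cobordism from $Q$ to $M$, relative to the boundary, with two $2$-handles and one $3$-handle. This proves $(1)$.

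The complement of the cusp neighborhood in $E(1)$ is an elliptic fibration over a disk whose vanishing cycles generate $\pi_1(T^2)$. So it is simply connected, and so is its connected sum with $K3$. Therefore $\pi_1(Q)$ is normally generated by a meridian of $\sigma$. A nodal fiber of $K3$ is an immersed sphere which meets $\sigma$ once and misses the cusp neighborhood, so this meridian is trivial in $\pi_1(Q)$.

The class $w_2(E(1)\#K3)$ is dual to the cusp fiber, which is disjoint from $Q$. So the form of $Q$ is even. It has rank $32-2=30$ and signature $-24$. Thus the forms of $Q\#S$ and $M$ are even, indefinite and unimodular, with the same rank and signature. Hence they are isomorphic.
\end{proof}

\begin{definition}\label{def:C0}
Apply Theorem~\ref{th:MS} to $M$, $Q\#S$ and the given identification of their boundaries. This gives a simple cork $(C_0,\tau_0)$ in $M$ with $M^{\tau_0}\cong Q\#S$ relative to the boundary. For any $4$-manifold $V$ containing $M$, put $V_Q=(V-\intr M)\cup Q$. Then
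\[
V^{\tau_0}\cong V_Q\#S .
\]
\end{definition}

The following proposition is the key to Theorem~\ref{th:surfaces}. One twist of $C_0$ turns a fiber sum into a connected sum, whatever the genus.

\begin{proposition}\label{prop:key}
Let $X$ be a fiber sum of closed $4$-manifolds $X_1$ and $X_2$ along connected surfaces of genus $g\geq 1$ and square zero. Assume that $X$ and $X_1\#X_2$ are simply connected and not spin, and that $X_1$ contains $M$ away from the surface. Then twisting $C_0\subset M\subset X$ gives
\[
X^{\tau_0}\;\cong\;X_1\#X_2\#(2g-1)S .
\]
\end{proposition}

\begin{proof}
If $V\supset M$ is closed, simply connected and not spin, then so is $V_Q$, because $V_Q\#S$ is homeomorphic to $V$. In that case Proposition~\ref{prop:Q}.(1) gives
\begin{equation}\label{eq:one}
V_Q\#2S\cong V\#S .
\end{equation}
The manifold $X_Q$ is a fiber sum of $(X_1)_Q$ and $X_2$, and $(X_1)_Q\#X_2=(X_1\#X_2)_Q$. So Lemma~\ref{lem:M} applies to this fiber sum, and
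\[
X^{\tau_0}\cong X_Q\#S\cong(X_1\#X_2)_Q\#2gS .
\]
Now apply \eqref{eq:one} to $V=X_1\#X_2$.
\end{proof}

If $X$ satisfies all these assumptions except that it is spin, then the proposition applies to $X^+=X\#\CPb$, with $X_2$ replaced by $X_2\#\CPb$.

\section{Proof of Theorem~\ref{th:surfaces}}

We first show that $C_0$ works for every manifold in the theorem, apart from finitely many complete intersections. At the end we enlarge the cork to include these.

\subsection{Elliptic surfaces}

A simply connected minimal elliptic surface with $p_g\geq 2$ is diffeomorphic to some $E(n)_{p,q}$ with $n\geq 3$ and $p,q$ coprime \cite{GS}.

\begin{lemma}\label{lem:ell}
For $n\geq 3$ and coprime $p,q\geq 1$, each of $E(n)_{p,q}$ and $E(n)_K$ contains a copy of $C_0$ whose twist is standard.
\end{lemma}

\begin{proof}
These manifolds are obtained from $E(3)$ by a fiber sum with $E(n-3)$ (omitted if $n=3$), followed by logarithmic transforms or a knot surgery. All of these operations can be performed on regular fibers in the cusp neighborhood inside $N$, so they leave $M$ untouched. By Proposition~\ref{prop:Q} and Definition~\ref{def:C0}, twisting $C_0$ turns $E(3)$ into $E(1)\#K3\#S$ and turns this cusp neighborhood into one of $E(1)$. Hence the twists are
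\[
E(n-2)_{p,q}\#K3\#S\qquad\text{and}\qquad E(n-2)_K\#K3\#S .
\]
A knot surgery on $E(n-2)$ is undone by one copy of $S$ \cite[Theorem 1]{By} (see also \cite{A2}, \cite{Au}). So it suffices to treat $V\#K3\#S$ with $V=E(n-2)_{p,q}$. If $V$ is spin, then $V\#S$ is a sum of copies of $K3$ and $S$ by Theorem~\ref{th:elliptic}. If $V$ is not spin, then $V\#S\cong V\#\CP\#\CPb$. We apply Theorem~\ref{th:elliptic} first to $V$ and then to $K3$.
\end{proof}

\subsection{Hypersurfaces and complete intersections}

\begin{lemma}\label{lem:hyp}
In the situation of Lemma~\ref{lem:degen}, assume that $W$ is simply connected, that $V'-V''$ contains $M$, and that the genus $g$ of $\Sigma$ satisfies $2g-1\geq\max(s(V'),s(V''))$. Then $V^+$ contains a copy of $C_0$ whose twist is standard.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degen} and Proposition~\ref{prop:key}, the twist is
\[
V'\#V''\#j\CPb\#(2g-1)S\;\cong\;V'\#V''\#j\CPb\#(2g-1)(\CP\#\CPb)
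\]
for some $j\geq 1$. The manifold $V'\#(2g-1)(\CP\#\CPb)$ is standard, and it has at least $2g-1$ summands of each of $\CP$ and $\CPb$. These summands then dissolve $V''$ as well.
\end{proof}

\begin{corollary}\label{cor:hyp}
The manifold $X^+$ contains a copy of $C_0$ whose twist is standard in the following cases:\smallskip\\
$(1)$ $X\subset\mathbf{CP}^{r+2}$ is a smooth complete intersection of multidegree $2\leq d_1\leq\dots\leq d_r$, with $d_r\geq 18$ or $r\geq 18$;\smallskip\\
$(2)$ $X$ is a smooth hypersurface section, of sufficiently large degree $d$, of a simply connected smooth projective threefold $W$.
\end{corollary}

\begin{proof}
(1) Lemma~\ref{lem:milnor}, with $e=d_r-1$, gives a smooth complete intersection threefold of multidegree $(d_1,\dots,d_{r-1})$ and sections $V'$, $V''$ of degrees $d_r-1$ and $1$, with $M\subset V'-V''$. A smooth member of $|V'+V''|$ is diffeomorphic to $X$. By adjunction,
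\[
2g-2=\Bigl(\sum_{i=1}^r(d_i-1)-3\Bigr)\,d_1\cdots d_{r-1}(d_r-1)>0 .
\]
By Theorem~\ref{th:MM}.(1) we have $s(V')=s(V'')=1$. So Lemma~\ref{lem:hyp} applies.

(2) Fix a smooth hyperplane section $V''$, of class $H$. For $d\geq 18$, choose $V'$ of degree $d-1$ by Lemma~\ref{lem:milnor}.(1). Then $2g-2=(d-1)H^2(K_W+dH)$ tends to infinity with $d$. The number $s(V'')$ does not depend on $d$, and $s(V')=1$ for large $d$ by Theorem~\ref{th:MM}.(2). So Lemma~\ref{lem:hyp} applies for all large $d$.
\end{proof}

\subsection{Fiber sums with $H(g,m)$}

Recall that $H(g,1)\cong\CP\#(4g+5)\CPb$, that $H(g,m)$ is a fiber sum of $m$ copies of $H(g,1)$, and that the complement of a regular fiber in $H(g,m)$ is simply connected \cite[Sections 7.3 and 8.4]{GS}.

\begin{lemma}\label{lem:H}
For $X$ as in Theorem~\ref{th:surfaces}.$(4)$, the manifold $X^+$ contains a copy of $C_0$ whose twist is standard.
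\end{lemma}

\begin{proof}
The manifold $X$ is simply connected, because $Z$ and the complement of a fiber in $H(g,m)$ are. By Lemma~\ref{lem:milnor}.(3) and Proposition~\ref{prop:key}, the twist is $Z\#H(g,m)\#(2g-1)S$, blown up once if $X$ is spin. Since $Z$ is not spin, Lemma~\ref{lem:M} applies to $X_1=Z\#H(g,j)$ and $X_2=H(g,1)$. It gives
\[
Z\#H(g,j+1)\#S\cong Z\#H(g,j)\#H(g,1)\#2gS\qquad(j\geq 1).
\]
Applying this $m-1$ times, we get
\[
Z\#H(g,m)\#(2g-1)S\cong Z\#mH(g,1)\#(2g-1)m\,S .
\]
This is standard, because $(2g-1)m\geq s(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:surfaces}$]
By Lemma~\ref{lem:ell}, Corollary~\ref{cor:hyp} and Lemma~\ref{lem:H}, the cork $(C_0,\tau_0)$ works for all the listed manifolds, except possibly for $X^+$ where $X$ is a complete intersection with $r\leq 17$ and all $d_i\leq 17$. These $X$ fall into finitely many diffeomorphism types $X_1,\dots,X_l$.

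The intersection form of $X_i^+$ is odd. If it is indefinite it is diagonalizable, and if it is definite it is diagonalizable by Donaldson's theorem. So it is the form of a standard manifold. By Theorem~\ref{th:MS}, $X_i^+$ contains a simple cork $(C_i,\tau_i)$ whose twist is standard. Let $(C,\tau)$ be the cork given by Lemma~\ref{lem:combine} for $C_0,C_1,\dots,C_l$. Every manifold in the theorem then contains a copy of $C$ whose twist is standard, and twisting this copy back recovers the manifold.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{What the stabilization preserves}

Suppose that $b_2^+(X)\equiv 3\pmod 4$ and that $X$ has an odd Seiberg--Witten invariant coming from a moduli space of dimension zero. For even $n$, Bauer's connected sum formula \cite{Ba} shows that $X\#E(n)\#\CPb$ has a nonzero stable cohomotopy invariant. So the manifold in Theorem~\ref{th:stable}.(1) is exotic however large $n$ is.

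If $b_2^+(X)>1$ and $T$ lies in a cusp neighborhood, then the fiber sum with $E(n)$ multiplies the Seiberg--Witten invariant by $\pm(t-t^{-1})^n$, where $t$ is the class of $T$ in the group ring \cite{FS}. So the manifold in Theorem~\ref{th:stable}.(2) retains the whole invariant of $X$.

Some stabilization is necessary in Theorem~\ref{th:stable}. Twisting $-W_1$ does not change the mod $2$ Seiberg--Witten invariants \cite{L}. Hence the reverse orientation of $K3\#\CPb$ is not a twist of a standard manifold along $W_1$.

\subsection{Other fundamental groups and boundaries}

Corollary~\ref{cor:En} takes place entirely inside the summand $E(n)\#\CPb$, so it can be applied to any connected $4$-manifold. Let $X$ and $X'$ be compact connected oriented $4$-manifolds with $X\#kS\cong X'\#kS$. By Gompf's theorem \cite{G1}, such a $k$ exists whenever they are homeomorphic. Take $n\geq 3$ with $2n-1\geq k$. Since
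\[
(2n-1)\CP\#10n\CPb\cong(2n-1)S\#(8n+1)\CPb,
\]
the manifolds $X\#E(n)\#\CPb$ and $X'\#E(n)\#\CPb$ are obtained from one and the same manifold by twisting two embeddings of $W_1$. This applies in particular to the pairs with boundary that Ladu \cite{L} used to rule out a universal cork, and to Kang's pair \cite{K}, which survives one stabilization.

\subsection{One twist and two twists}

Any two homeomorphic manifolds in Theorem~\ref{th:surfaces} are related by two twists of $C$, passing through a standard manifold. The same holds for Theorem~\ref{th:stable} and $W_1$. The two embedded corks may intersect, and we do not know whether a single twist of a fixed cork can always replace them. This is the form in which Ladu's conjecture is stated. We also do not know whether the blow-up of spin manifolds in Theorem~\ref{th:surfaces}.(2)--(4) can be avoided.

\begin{thebibliography}{CFHS}

\bibitem[A1]{A1} S.~Akbulut, \textit{A fake compact contractible $4$-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

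\bibitem[A2]{A2} S.~Akbulut, \textit{Variations on Fintushel--Stern knot surgery on $4$-manifolds}, Turkish J. Math. \textbf{26} (2002), 81--92.

\bibitem[AY]{AY} S.~Akbulut and K.~Yasui, \textit{Knotting corks}, J. Topol. \textbf{2} (2009), 823--839; arXiv:0812.5098.

\bibitem[Au]{Au} D.~Auckly, \textit{Families of four-dimensional manifolds that become mutually diffeomorphic after one stabilization}, Topology Appl. \textbf{127} (2003), 277--298.

\bibitem[Ba]{Ba} S.~Bauer, \textit{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem[By]{By} R.~\.I.~Baykur, \textit{Dissolving knot surgered $4$-manifolds by classical cobordism arguments}, arXiv:1704.04491.

\bibitem[BG]{BG} \v Z.~Bi\v zaca and R.~E.~Gompf, \textit{Elliptic surfaces and some simple exotic $\mathbf R^4$'s}, J. Differential Geom. \textbf{43} (1996), 458--504.

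\bibitem[CFHS]{CFHS} C.~L.~Curtis, M.~H.~Freedman, W.~C.~Hsiang and R.~Stong, \textit{A decomposition theorem for $h$-cobordant smooth simply-connected compact $4$-manifolds}, Invent. Math. \textbf{123} (1996), 343--348.

\bibitem[D]{D} S.~K.~Donaldson, \textit{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem[FS]{FS} R.~Fintushel and R.~J.~Stern, \textit{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem[F]{F} M.~H.~Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[G1]{G1} R.~E.~Gompf, \textit{Stable diffeomorphism of compact $4$-manifolds}, Topology Appl. \textbf{18} (1984), 115--120.

\bibitem[G2]{G2} R.~E.~Gompf, \textit{Sums of elliptic surfaces}, J. Differential Geom. \textbf{34} (1991), 93--114.

\bibitem[G3]{G4} R.~E.~Gompf, \textit{Infinite order corks}, Geom. Topol. \textbf{21} (2017), 2475--2484.

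\bibitem[GS]{GS} R.~E.~Gompf and A.~I.~Stipsicz, \textit{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[HKW]{HKW} B.~Hanke, D.~Kotschick and J.~Wehrheim, \textit{Dissolving four-manifolds and positive scalar curvature}, Math. Z. \textbf{245} (2003), 545--555.

\bibitem[K]{K} S.~Kang, \textit{One stabilization is not enough for contractible $4$-manifolds}, arXiv:2210.07510.

\bibitem[L]{L} R.~Ladu, \textit{The Akbulut cork is not universal}, arXiv:2311.17028.

\bibitem[Ma]{Ma} R.~Mandelbaum, \textit{Irrational connected sums and the topology of algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{247} (1979), 137--156.

\bibitem[MM]{MM} R.~Mandelbaum and B.~Moishezon, \textit{On the topology of simply connected algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{260} (1980), 195--222.

\bibitem[Mt]{Mt} R.~Matveyev, \textit{A decomposition of smooth simply-connected $h$-cobordant $4$-manifolds}, J. Differential Geom. \textbf{44} (1996), 571--582.

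\bibitem[MS]{MS} P.~Melvin and H.~Schwartz, \textit{Higher order corks}, Invent. Math. \textbf{224} (2021), 291--313; arXiv:1902.02840.

\bibitem[Mo]{Mo} B.~Moishezon, \textit{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. \textbf{603}, Springer, 1977.

\bibitem[T]{T} M.~Tange, \textit{Non-existence theorems on infinite order corks}, Adv. Math. \textbf{429} (2023).

\bibitem[W1]{W1} C.~T.~C.~Wall, \textit{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem[W2]{W2} C.~T.~C.~Wall, \textit{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem[Y]{Y} K.~Yasui, \textit{Nonexistence of twists and surgeries generating exotic $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5375--5392.

\end{thebibliography}

\end{document}
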